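\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\KB}{\mathbb K}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\Eb}{\overline E}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Skein modules of cylinders over surfaces and closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Conway skein module $\C(\Sigma\times[0,1])$ is free modulo torsion for every compact connected surface $\Sigma$, and we give a basis. We also compute the torsion: over $\Q[z]$ for every surface, and over $\Z[z]$ for every surface except the Klein bottle. Apart from the Klein bottle and the projective plane, the module is built from a tensor product of cocenters of Hecke algebras, one for each primitive closed geodesic. The same method gives bases of the Homfly and Kauffman skein modules of all oriented interval bundles over surfaces of negative Euler characteristic.
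\end{abstract}
\maketitle

\section*{Introduction}

Conway's polynomial \cite{Con} is governed by the relation
\begin{equation}\label{e:skein}
L_+-L_-=zL_\parallel .
\end{equation}
Imposing a relation of this kind on formal combinations of links in a $3$-manifold gives a skein module, a notion due to Przytycki and Turaev. The Homfly and Kauffman skein modules of the solid torus were found in 1988 (\cite{Tu1}, see also \cite{HoK}). Przytycki \cite{Prz} then determined the Homfly skein module of the cylinder $\Sigma\times I$ over an oriented surface, where $I=[0,1]$.

In 1999 Lieberum \cite{Lie} gave a meaning to (\ref{e:skein}) in non-orientable manifolds and so obtained a $\Z[z]$-module $\C(M)$ for every $3$-manifold $M$. His main theorem gives a basis of the quotient $\C^\#(\Sigma\times I)$ by the torsion submodule when $\Sigma$ has boundary or is the projective plane $P^2$. He also determined the Kauffman skein module for oriented surfaces with boundary. The Kauffman skein algebra of the torus was later described by Morton, Pokorny and Samuelson \cite{MPS}. Lieberum's theorem leaves out the other closed surfaces, and it discards the torsion, of which he found examples. We know of no later work on either question for non-orientable surfaces.

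Here we remove both restrictions. Theorem~\ref{t:free} establishes
$$\C^\#(\Sigma\times I)\cong\Z[z]\otimes R(\Sigma\times I)$$
for every compact connected surface, with Lieberum's ring $R$. Theorem~\ref{t:int} describes $\C(\Sigma\times I)$ itself, torsion included, for every surface but the Klein bottle. Theorem~\ref{t:rat} writes $\Q\otimes\C(\Sigma\times I)$ as an explicit sum of cyclic modules, also for the Klein bottle. The torsion is governed by the polynomials $q^k+q^{-k}$, where $z=q-q^{-1}$. One piece remains undetermined, namely the $\Z$-torsion for the Klein bottle.

Lieberum proves linear independence with a universal Vassiliev invariant. That route cannot lead to the torsion, because $\C(\Sigma\times I)$ may contain non-zero elements divisible by every power of $z$ (Corollary~\ref{c:div}). We filter the skein module by the length of projections and show that it changes only at the lengths of systems of closed geodesics. Straightening curves in discs goes back to Birkhoff \cite{Bir} and to Hass and Scott \cite{HaS}; see also \cite{GrS}. Our continuity argument is modelled on the deformation lemma of \cite{KaS}. A different link between Morse theory of loop spaces and Hecke algebras is developed in \cite{HKTY}.

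Sections~\ref{s:def} and~\ref{s:tubes} treat balls, solid tori and solid Klein bottles. The results are stated in Section~\ref{s:main}. Section~\ref{s:tors} computes the torsion for the solid Klein bottle, and Section~\ref{s:length} studies the length filtration. The proofs are completed in Sections~\ref{s:proof} and~\ref{s:klein}. An appendix deals with the Homfly and Kauffman skein modules.

\section{The Conway skein module}\label{s:def}

Links are oriented and piecewise smooth, and they may be empty. Let $M$ be a connected $3$-manifold with orientation character $\sigma:\pi_1(M)\to\Z/2$. Call a loop \emph{even} or \emph{odd} according to the value of $\sigma$. A \emph{marking} of a link is an order of its components together with a basepoint on each of them, carrying a local orientation of $M$. If $M$ is orientable, we fix an orientation and use no other. Markings obey three rules:
\begin{itemize}
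\item sliding a basepoint with its local orientation changes nothing;
\item reversing the local orientation on $K$ gives the factor $(-1)^{1+\sigma(K)}$;
\item exchanging neighbours $K,K'$ in the order gives the factor $(-1)^{\sigma(K)\sigma(K')}$.
\end{itemize}
The module $\C(M)$ is generated over $\Z[z]$ by isotopy classes of marked links, subject to these rules and to (\ref{e:skein}) in any oriented ball. In (\ref{e:skein}) the components meeting the ball come first, are based in it and carry its orientation. Running through them in order, one must meet the arcs outside the ball in the same order for all three links. Pulling the basepoints into one fixed ball recovers \cite[Definition 1]{Lie}. For $M=\Sigma\times I$, the product $LL'$ means $L$ stacked above $L'$.

The ring $R(M)$ is obtained from $\C(M)/z\C(M)$ by dividing by the $\Z$-torsion and by the unions of an unknot with a non-empty link. By \cite[Proposition 4]{Lie} it has a basis of \emph{admissible monomials} in the conjugacy classes of $\pi_1(M)$. In these, an odd class occurs at most once. An even class may occur only if its centralizer lies in $\ker\sigma$, and the trivial class may only occur alone. We write $\overline L$ for the class of $L$ in $R(M)$.

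Let $\delta$ act on $\C(M)$ by adding a small unknot $O$. Applying (\ref{e:skein}) to a kink gives
\begin{equation}\label{e:delta}
L\sqcup O=\delta L,\qquad z\delta L=0\quad\text{for }L\ne\emptyset .
\end{equation}
If $M$ is not orientable, then $2\delta=0$. So $\C(M)$ is a module over
$$
E=\begin{cases}\Z[z,\delta]/(z\delta^2)&\text{if $M$ is orientable,}\\
\Z[z,\delta]/(z\delta^2,2\delta)&\text{otherwise.}\end{cases}
$$
Put $\Eb=E/(z\delta)$. From now on we work over $E$ and count (\ref{e:delta}) among the defining relations. This also defines $\C(V)$ for disconnected submanifolds $V\subset M$.

Take finitely many disjoint oriented balls, and fix the part of a link outside them. The \emph{local module} is generated by the marked links with this outer part, modulo isotopies and defining relations inside the balls. The signs cause no difficulty here. Call an outer arc odd if it does not carry the orientation of its first ball to that of its last. Fix an order of the odd arcs and a marking of the closed outer components, which come last. Base the other components in the balls, and multiply the link by the sign of the order in which its odd arcs are met. By the three rules, the result depends only on the tangles in the balls, and (\ref{e:skein}) becomes the usual relation for tangles.

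A \emph{pairing} matches the incoming end points in each ball with the outgoing ones.

\begin{lemma}\label{l:basis}
For each pairing $\pi$, fill the balls with tangle diagrams that realize $\pi$, have no closed components, and have as few crossings as possible. The resulting links $L_\pi$ form a basis of the local module over $\Eb$, or over $E$ if the outer part is empty. The expansion of a tangle with $c$ crossings involves only tangles with at most $c$ crossings.
\end{lemma}
\begin{proof}
Such tangles form a basis of the Homfly skein module of a ball over $\Z[x^{\pm1},z^{\pm1}]$ (\cite{Tu2}, \cite{MoT}). Induction on crossings gives the last assertion. It also shows that the coefficients lie in the subring $\Z[x^{\pm1},z,\delta]/(z\delta-x+x^{-1})$. Now set $x=1$. If the outer part is empty, use instead that $\C(S^3)=\Z[z,\delta]/(z\delta^2)$, as is seen from the Conway polynomial and the number of components.
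\end{proof}

\section{Tubes}\label{s:tubes}

A \emph{tube} is the product of an interval, whose coordinate is the height, with an annulus or a M\"obius strip
$$\R\times[-w,w]\,/\,(t,u)\sim(t+1,\pm u).$$
We denote the M\"obius strip by $X$. A point of a knot is \emph{outermost} if $u$ is maximal there in the case of the annulus, and if $|u|$ is maximal in the case of $X$. For $n\neq0$, let $K_n$ be a closed braid of degree $n$ whose height decreases from an outermost point, and which returns to that point along a vertical segment. Let $K_0=O$.

\begin{lemma}\label{l:desc}
By crossing changes in its diagram, a link in a tube can be made isotopic to a product of knots $K_n$, with its components in any prescribed order.
\end{lemma}
\begin{proof}
Put the components in separate layers, and make each descend from an outermost point. Any homotopy of the projection that keeps this point outermost is then covered by an isotopy. Scale $u$ down, deform $t$ linearly to a linear function, and deform $u$ linearly to a standard function. This also shows that $K_n$ is unique up to isotopy.
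\end{proof}

Let $H_n$ be the Hecke algebra of the symmetric group over $\Z[z]$, with $T_i^2=zT_i+1$. Let $\#$ be its involutive automorphism $T_i\mapsto-T_i^{-1}$. Define
$$
A_n=H_n/\langle gf-f^\#g\rangle,\qquad B_n=H_n/\langle gf-fg\rangle,
$$
where the brackets denote the $\Z[z]$-span over all $f,g\in H_n$. Put $A=\bigoplus_{n\geq0}A_n$ and $B=\bigoplus_{n\ge0}B_n$. It is known that $B$, the algebra of closed braids of positive degree in the solid torus, is the polynomial ring $\Z[z][K_1,K_2,\dots]$ \cite{Tu1}.

For a finite union $V$ of disjoint tubes, let $P(V)$ be the tensor product of $B\otimes B$ for each solid torus and $A\otimes A$ for each solid Klein bottle. The two factors correspond to the two directions of the core. Let $P(V)^+$ be the part of positive degree.

\begin{prop}\label{p:tube}
Closing braids, with those of positive direction above those of negative direction, gives an isomorphism
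$$E\oplus\bigl(\Eb\otimes_{\Z[z]}P(V)^+\bigr)\longrightarrow\C(V).$$
\end{prop}
\begin{proof}
Cut each tube along a meridian disc. An \emph{object} $Y$ consists of $|Y|$ oriented points on the vertical axes $u=0$ of these discs, with the positive points above the negative ones. Let $\Hom(Y,Y')$ be the local module of tangles in the cut tubes. We close tangles by the sign convention of Section~\ref{s:def}.

Pushing a tangle $f$ through the discs turns it into a tangle $f^\#$. In a solid torus nothing changes. In a solid Klein bottle $f$ is reflected and acquires a sign, since the odd arcs move from one end of $f$ to the other. An arc of $f$ with both ends on one side contributes two consecutive odd arcs to the order of traversal, so this sign depends only on $f$. Thus $\#$ is an involutive linear functor, and $T_i^\#=-T_i^{-1}$ in a solid Klein bottle. Every isotopy splits into steps that are fixed near one of two systems of meridian discs. Hence $\C(V)$ is the quotient of $\bigoplus_Y\End(Y)$ by the relations $gf=f^\#g$.

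By Lemma~\ref{l:basis}, $\End(Y)=H_Y\oplus J_Y$. Here $H_Y$ is the tensor product of the Hecke algebras of the groups of equally oriented points, and $J_Y$ is spanned by the tangles that factor through an object smaller than $Y$. We claim that composition is an isomorphism
\begin{equation}\label{e:coend}
\bigoplus_{|Z|<|Y|}\Hom(Z,Y)\otimes\Hom(Y,Z)\,\big/\,\langle gh\otimes f-g\otimes hf\rangle\longrightarrow J_Y .
\end{equation}
If $f$ or $g$ is a basis tangle with an arc that has both ends on $Z$, then we can replace $Z$ by a smaller object. So the left side is spanned by elements $g_0\otimes hf_0$. Here $f_0$ and $g_0$ are fixed minimal tangles in which all points of $Z$ are joined to $Y$ in order, and $h$ is a permutation braid. Their composites are minimal diagrams of distinct pairings, and the claim follows from Lemma~\ref{l:basis}.

Now define an inverse $\Psi$ on $\End(Y)$ by induction on $|Y|$. On $H_Y$ take the quotient map. On $J_Y$ put $\Psi(gf)=\Psi(f^\#g)$. This respects the relations in (\ref{e:coend}) by induction. It remains to check $\Psi(gf)=\Psi(f^\#g)$ in general; note that the case $g=1$ reads $\Psi(f)=\Psi(f^\#)$. If the two objects have different sizes, the identity follows from the definition and the inductive hypothesis. If the sizes are equal and $f=f_1f_2$ factors through a smaller object, then the two sides are $\Psi(f_2^\#gf_1)$ and $\Psi((f_2^\#gf_1)^\#)$, which agree by induction. The case where $g$ factors is similar. For $f,g\in H_Y$ the identity holds by the definition of $A$ and $B$.
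\end{proof}

In particular, $A$ is the subalgebra of $\C(X\times I)$ spanned by the closed braids of non-negative degree.

\section{Main results about the Conway skein module}\label{s:main}

Throughout, $\Sigma$ is a compact connected surface.

\begin{theorem}\label{t:free}
For every $\Sigma$, the $\Z[z]$-module $\C^\#(\Sigma\times I)$ is free. It has a basis of links $L$ whose classes $\overline L$ run, up to sign, through the admissible monomials. Consequently $\nabla(L)=1\otimes\overline L$, for $L$ in this basis, defines an isomorphism
$$\nabla:\C^\#(\Sigma\times I)\longrightarrow\Z[z]\otimes R(\Sigma\times I).$$
\end{theorem}

The links are described in the proof. The theorem is due to Lieberum for $\partial\Sigma\neq\emptyset$ and for $P^2$. For orientable $\Sigma$ it is close to Przytycki's theorem \cite{Prz}.

Call a conjugacy class \emph{primitive} if it is non-trivial and not a proper power.

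\begin{theorem}\label{t:int}
(1) Let $\Sigma$ be neither $P^2$ nor the Klein bottle. Let $P$ be the tensor product over $\Z[z]$ of one copy of $A$ for each odd primitive class of $\pi_1(\Sigma)$ and one copy of $B$ for each even primitive class, almost all factors being taken in degree $0$. Then
$$\C(\Sigma\times I)\cong E\oplus\bigl(\Eb\otimes_{\Z[z]}P^+\bigr).$$

(2) We have $\C(P^2\times I)\cong E[K]/(z\delta K,\;zK^2,\;2K^2-z\delta)$.
\end{theorem}

For $k\geq1$ define $\psi_k\in\Z[z]$ by
$$
\psi_k(q-q^{-1})=\begin{cases}q^k+q^{-k}&\text{for even }k,\\
(q+q^{-1})(q^k+q^{-k})&\text{for odd }k.\end{cases}
$$
Thus $\psi_1=z^2+4$, $\psi_2=z^2+2$ and $\psi_3=(z^2+4)(z^2+1)$. The roots of $\psi_k$ are the numbers $q-q^{-1}$ with $q^{2k}=-1$. Counting them shows that they are simple.

\begin{theorem}\label{t:rat}
Let $\Sigma\neq P^2$ be non-orientable. Let $F$ be the free supercommutative $\Q[z]$-algebra with one generator $t_v$ of parity $\sigma(v)$ for each non-trivial conjugacy class $v$ of $\pi_1(\Sigma)$. Then, as $\Q[z]$-modules,
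$$
\Q\otimes\C(\Sigma\times I)\cong F\big/\bigl(\psi_k\,t_{v^{2k}}\;\big|\;v\text{ primitive and odd},\ k\geq1\bigr).
$$
\end{theorem}

For the remaining surfaces the structure over $\Q[z]$ can be read off from Theorem~\ref{t:int}. Since $z^2+1$ divides $\psi_3$, clearing denominators gives the following.

\begin{coro}\label{c:div}
If $\Sigma\ne P^2$ is non-orientable, then $\C(\Sigma\times I)$ contains an element $m\neq0$ with $m=-z^2m$. In particular $\bigcap_iz^i\C(\Sigma\times I)\neq0$.
\end{coro}

\section{The torsion for the solid Klein bottle}\label{s:tors}

Put $y_k=K_{2k}\in A$. This knot can be drawn in a collar of $\partial X$, so it is central. For a finite set $S$ of odd positive integers, let $K_S$ be the product of the $K_n$, $n\in S$, in increasing order. By \cite[Lemma 16 and Theorem 9]{Lie}, in $\C^\#(X\times I)$ the $y_k$ vanish, the odd $K_n$ anticommute, and the $K_S$ are linearly independent. With Lemma~\ref{l:desc} this gives
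\begin{equation}\label{e:split}
A=\Tor(A)\oplus\bigoplus_S\Z[z]K_S .
\end{equation}
In the rest of this section we tensor $A$ and $B$ with $\Q$. We write $y^\nu$ for monomials in the $y_k$.

\begin{lemma}\label{l:fk}
The elements $y^\nu K_S$ span $A$. For every $k$ there is $f_k\in\Q[z]$ with $f_k(0)=2$, $\deg f_k\leq\deg\psi_k$ and
$$f_k\,y_k\in\sum_{j<k}y_jA .$$
\end{lemma}
\begin{proof}
We show by induction on $c$ that a closed braid diagram $D$ with $c$ crossings is a combination of elements $y^\nu K_S$, in which the coefficient of the monomial $y_k$ has degree at most $c-k+1$. By Lemma~\ref{l:desc}, $D$ is $\pm$ a product of knots $K_n$, modulo $z$ times diagrams with $c-1$ crossings. If two components have the same odd degree, then their two possible orders give opposite signs. So $2D$ is $z$ times a combination of such smaller diagrams. Otherwise the product is some $y^\nu K_S$.

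If this product is $y_k$, then $D$ is the graph of a function $u(t)$ of period $2k$. Its crossings correspond to the solutions of
\begin{equation}\label{e:cross}
u(t+j)=(-1)^ju(t),\qquad t\in\R/2k\Z,\quad 0<j<2k,
\end{equation}
each crossing being counted twice. For even $j$ the difference of the two sides has mean zero, so it has at least two zeros. Hence $c\geq k-1$, which completes the induction.

Now consider, after rescaling the strip, the family
$$u_s(t)=s+\cos(\pi t/k)+\varepsilon\cos(2\pi t/k),\qquad 2\geq s\geq-2,$$
with $\varepsilon>0$ small. For each $j$, Equation (\ref{e:cross}) has at most two solutions, except that it has at most four if $j=k$ is odd. These bounds persist under small perturbations. So the diagrams have at most $c$ crossings, where $c=2k-1$ for even $k$ and $c=2k$ for odd $k$. In both cases $c-k+1=\deg\psi_k$.

Lift the family to a generic homotopy of closed braids whose two ends descend from outermost points. Mark it by the orientation of the universal cover. The first knot is $y_k$. The last is $-y_k$, because the deck transformation that makes $u_{-2}$ positive reverses orientation. Therefore $2y_k$ is $z$ times a combination of diagrams with at most $c-1$ crossings. Expanding these gives a polynomial $f_k$ of the required kind, with $f_ky_k$ in $\sum_{j<k}y_jA+\sum_S\Q[z]K_S$. The coefficients of the $K_S$ vanish by (\ref{e:split}), since all $y_j$ are torsion.
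\end{proof}

For the lower bound we need two known results. Let $q^2$ be a root of unity of even order $e$, and specialize $z$ to $q-q^{-1}\in\mathbb C$. By Brundan \cite{Bru}, $\#$ acts on the simple $H_n$-modules as the Mullineux map on $e$-regular partitions. By Hemmer \cite[Theorem 3.1(b)]{Hem}, the numbers of fixed points of this map have the generating function
\begin{equation}\label{e:hemmer}
\prod_{i\text{ odd}}\frac{1+t^i}{1-t^{ei}} .
\end{equation}

\begin{prop}\label{p:A}
Give $y_k$ the degree $2k$. As graded $\Q[z]$-modules,
$$A\cong\Lambda(K_1,K_3,\dots)\otimes\Q[z][y_1,y_2,\dots]/(\psi_ky_k\mid k\geq1).$$
\end{prop}
\begin{proof}
Order the exponents $\nu=(\nu_1,\nu_2,\dots)$ lexicographically, and filter $A$ by the ideals $\sum_{\nu'\geq\nu}y^{\nu'}A$. The filtration is finite in each degree. By Lemma~\ref{l:fk}, the $\nu$-th quotient is spanned by the $y^\nu K_S$ and is annihilated by $f_k$ whenever $\nu_k>0$.

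Let $z_0=q-q^{-1}$ be a root of some $\psi_k$. Then the order $e$ of $q^2$ is even, and $\psi_j(z_0)=0$ exactly when $2j$ is an odd multiple of $e$. Call $y^\nu K_S$ \emph{allowed at $z_0$} if $\psi_j(z_0)=0$ for all $j$ with $\nu_j>0$. The allowed monomials are counted by (\ref{e:hemmer}). On a simple $H_n$-module fixed by $\#$ there is an invertible operator $J$ with $Jf=f^\#J$ for all $f$. The function $g\mapsto\operatorname{tr}(gJ)$ vanishes on $gf-f^\#g$. By the density theorem, these functions are linearly independent for distinct modules. Hence
\begin{equation}\label{e:lower}
\dim A_n|_{z=z_0}\ \geq\ \text{the number of allowed monomials of degree }n.
\end{equation}

We show by induction that $f_k$ is a constant multiple of $\psi_k$. Suppose that $\psi_k(z_0)=0\neq f_k(z_0)$. By the filtration and the inductive hypothesis, $A_{2k}|_{z=z_0}$ is then spanned by the allowed monomials other than $y_k$. This contradicts (\ref{e:lower}). So $\psi_k$ divides $f_k$, and the degree bound gives the claim.

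By (\ref{e:split}), $\Tor(A)$ is the ideal generated by the $y_k$. Let $N$ be the number of monomials of degree $n$ with $\nu\ne0$ that are allowed at $z_0$. As the $\psi_k$ have simple roots, the filtration shows that the $(z-z_0)$-primary part of $\mathbb C\otimes\Tor(A_n)$ has length at most $N$. By (\ref{e:lower}) it needs at least $N$ generators. So it is a sum of $N$ copies of $\mathbb C[z]/(z-z_0)$. The filtration also shows that there is no torsion at other points. Thus both sides have the same rank and the same elementary divisors.
\end{proof}

The next lemma is needed only for the Klein bottle. The collar of $\partial X$ gives a homomorphism $B\to A$. Its image $Z$ is the subalgebra generated by the $y_k$.

\begin{lemma}\label{l:Zfree}
The $K_S$ form a basis of $A$ over $Z$.
\end{lemma}
\begin{proof}
They span by Lemma~\ref{l:fk}. For independence we use the state sum of Jaeger and Turaev (\cite{Jae}, \cite{Tu3}). A state of a closed braid diagram splices some crossings and colours the resulting components $1$ and $2$. At a spliced crossing, the incoming upper arc must have colour $1$ and the incoming lower arc colour $2$. Such a crossing has weight $\pm z$, according to its sign. Mark the spliced link by the convention of Section~\ref{s:def}, and move the components of colour $1$ to the front. The state then gives an element of $A\otimes A$.

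The rule makes no reference to an orientation of $X$. Locally it is the action of $H_n$ on the modules induced from the subalgebras $H_a\otimes H_{n-a}$. So the sum over all states respects the braid and skein relations, and it defines a map
$$\Delta:A\longrightarrow A\otimes(A/\Tor A).$$
For $c\in Z$ we have $\Delta(cK_S)=(c\otimes1)\Delta(K_S)$, because non-empty braids in the collar are torsion. Moreover $\Delta(K_S)$ is $1\otimes K_S$ plus terms whose second factor has smaller degree. Apply $\Delta$ to a relation $\sum c_SK_S=0$ with $c_S\in Z$. The terms whose second factor has the largest degree show, inductively, that all $c_S$ vanish.
\end{proof}

\section{The length filtration}\label{s:length}

In this section $\Sigma$ is the torus or the Klein bottle with a flat metric, or $\chi(\Sigma)<0$ and the metric is hyperbolic. If there is boundary, we take it to be convex, with all closed geodesics in the interior. Discs are then metric discs of the complete surface containing $\Sigma$, intersected with $\Sigma$. We scale the metric so that the injectivity radius exceeds $10$.

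Let $\mu_L$ be the length measure on $\Sigma$ of the projection of a link $L$, and let $|L|$ be its total mass. Measures carry the weak topology. It is metrizable, and the measures of mass at most a given constant form a compact set. We identify links with the same diagram. Since only strict inequalities for lengths will be imposed, we put links and discs in general position without comment.

Let $\C_\ell$ be the module generated by the links with $|L|<\ell$, modulo isotopies through such links and defining relations among them applied over discs of radius less than $1$. Then $\C(\Sigma\times I)=\varinjlim\C_\ell$. Once $\ell$ is fixed, we call links with $|L|<\ell$ \emph{short}.

A \emph{patch} $U$ is a finite union of disjoint discs whose radii have sum less than $10$. This sum is its \emph{size}. Two intersecting discs of radii $r,r'$ lie in a disc of radius $r+r'$. Hence several patches of total size less than $10$ can be merged into one, of at most that size. A \emph{local relation over $U$} is a combination of links that agree outside $U\times I$ and that vanishes in the local module. It is also a local relation over any larger patch. An \emph{expansion} of $L$ into a set $\G$ of links is a local relation $L=\sum a_iL_i$ of size less than $1$ with $L_i\in\G$. A link is \emph{straight} over $U$ if its projection there consists of geodesic chords.

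\begin{lemma}\label{l:straight}
Let $L$ be a link, $U$ a patch and $\varepsilon>0$.

(1) $L$ is a combination of straight links obtained from it, over $U$, by splicing some crossings, deleting the closed components, and replacing the arcs by chords.

(2) If a straight link $L_\pi$ is chosen for each pairing, then $L$ is a combination of those $L_\pi$ with $|L_\pi|\leq|L|$.

Both identities can be obtained over $U$, through links of length less than $|L|+\varepsilon$, by isotopies and by defining relations in arbitrarily small balls.
\end{lemma}
\begin{proof}
Use induction on the number of crossings over $U$. A crossing change costs a spliced link, which has fewer crossings and almost the same length. So we may assume that the components over $U$ lie in separate layers and are descending, up to vertical segments at their end points or basepoints. Shrink the closed components to small unknots and remove them. The geodesic homotopy from the projection of an arc to its chord is covered by an isotopy. As the curvature is non-positive, length is convex along this homotopy, so it never exceeds its initial value. This proves (1). Chords have the fewest crossings possible for their pairing. So (2) follows by changing crossings once more, within the same induction.
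\end{proof}

Together with Lemma~\ref{l:basis}, this has two consequences.
\begin{itemize}
\item[(a)] Every local relation among short links holds in $\C_\ell$.
\item[(b)] A function on short links factors through $\C_\ell$ provided that each measure of mass less than $\ell$ has a neighbourhood in which the function satisfies the local relations of size less than $1$ with at most four terms.
\end{itemize}
For (b), cut the isotopies in Lemma~\ref{l:straight} into small steps with small support. The function then respects the identities of that lemma, and hence all local relations among short links.

Let $\Gamma$ be a finite set of unoriented primitive closed geodesics. Choose disjoint knots in $\Sigma\times I$ that project onto them, and thicken these to a union $V$ of tubes. Its projection $W$ is the $w$-neighbourhood of $\Gamma$, for some small $w$. A closed braid with $n$ strands in the tube over $\gamma$ has \emph{weight} $n|\gamma|$. By Proposition~\ref{p:tube}, the weight gives a grading $\C(V)=\bigoplus_\lambda\C(V)_\lambda$. We represent elements of $\C(V)_\lambda$ by closed braids very close to the cores, so that their lengths are close to $\lambda$. Define $\C_\ell(V)$ like $\C_\ell$, using only links and relations in $V$. Then
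\begin{equation}\label{e:filt}
\C_\ell(V)\cong\bigoplus_{\lambda<\ell}\C(V)_\lambda .
\end{equation}
Indeed, the relations defining $A$ and $B$ can be realized close to the cores, so the right side maps to the left. This map is injective by Proposition~\ref{p:tube}. It is surjective by Lemma~\ref{l:desc} and induction on crossings, since in normal coordinates the isotopy of that lemma increases length by an arbitrarily small amount at most.

Fix $\ell\geq0$. Let $\D(W,\eta)$ consist of the short links and the links of length less than $\ell+\eta$ that project into $W$. Let $G(W,\eta)$ be the module generated by $\D(W,\eta)$, modulo the local relations of size less than $5$.

\begin{prop}\label{p:local}
If $w$ is small enough, then for all small $\eta>0$ the natural map
$$\C_\ell\oplus\C(V)_\ell\longrightarrow G(W,\eta)$$
is an isomorphism.
\end{prop}
\begin{proof}
Choose a patch $U_0$ of size less than $1$, with one disc centred at each multiple point of $\Gamma$, which $\Gamma$ meets only in diameters. For small $w$, the set $W$ meets each disc in strips along these diameters. The strips overlap only near the centres, and the tubes have no other overlaps in projection. A path in $W$ that crosses a disc between ends of different strips must pass near the centre. So it is longer than its chord by at least some constant $c>0$. Take $\eta<c$, and so small that no weight lies in $(\ell,\ell+\eta)$.

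Let $\G$ consist of the short links and the links in $V$ of length less than $\ell+\eta$. We claim that every $L\in\D(W,\eta)$ has an expansion into $\G$ over $U_0$. Let $L$ project into $W$, and use induction on the number of crossings over $U_0$. Modulo spliced links, we may replace the arcs by chords as in Lemma~\ref{l:straight}. If some arc joins different strips, the result is short. Otherwise each chord lies in a strip, by convexity, and further crossing changes put the link into $V$. This proves the claim. With (\ref{e:filt}) it gives surjectivity.

To construct an inverse, define $\beta:\G\to\C_\ell\oplus\C(V)_\ell$ as follows. A short link goes to its class in $\C_\ell$. A link in $V$ goes to the image of its class in $\C_{\ell+\eta}(V)=\C_\ell(V)\oplus\C(V)_\ell$. The two rules agree on short links in $V$.

We claim that $\beta$ satisfies every local relation $\sum a_iL_i$ among members of $\G$ over a patch $U\supset U_0$. This includes the relation between two links in $V$ with the same diagram. By (a) we may assume that some $L_i$ lies in $V$. The common outer part then has a unique lift to $V$. Over $U$, the tubes form disjoint boxes, each of which projects onto a convex set. Fix a straight tangle for each pairing in each box. If a pairing $\pi$ of all end points respects the boxes, let $L_\pi\subset V$ be formed from these tangles. For the other pairings choose any straight $L_\pi$.

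Now apply Lemma~\ref{l:straight}(2) to each $L_i$. If $L_i\subset V$, do so inside the boxes. If $L_i$ is short, do so through short links. In both cases we get $L_i=\sum c_{i\pi}L_\pi$ in the local module, with all occurring $L_\pi$ in $\G$, and
$$\beta(L_i)=\sum_\pi c_{i\pi}\beta(L_\pi).$$
By Lemma~\ref{l:basis}, $\sum_ia_ic_{i\pi}$ vanishes in $\Eb$, or in $E$ if the outer part is empty. So $\sum a_i\beta(L_i)=0$.

Extend $\beta$ to $\D(W,\eta)$ by expansions over $U_0$. Merging patches with $U_0$ shows that the extension is well defined and satisfies all local relations of size less than $5$. It is the required inverse.
\end{proof}

Call a measure \emph{geodesic} if it is a finite sum of length measures of closed geodesics. The zero measure is included.

\begin{lemma}\label{l:exp}
Let $\mu$ have mass $\ell$, and let $L$ be a link with $\mu_L$ sufficiently close to $\mu$.

(1) If $\mu$ is not geodesic, then $L$ has an expansion into short links.

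(2) If $\mu$ is geodesic with support in $\Gamma$, and $W$ and $\eta$ are given, then $L$ has an expansion into $\D(W,\eta)$ with no term longer than $L$.
\end{lemma}
\begin{proof}
(1) Suppose that $\mu_{L_j}\to\mu$ and that no $L_j$ has such an expansion. Fix a small disc. Lemma~\ref{l:straight}(1) yields a straight link $L_j'$, obtained from $L_j$, with $|L'_j|\geq\ell$. As $|L_j|\to\ell$, the length lost by straightening tends to $0$. An arc of length $\lambda$ that exceeds its chord by $d$ stays within distance $\sqrt{\lambda d}$ of it, when both are parametrized with constant speed on $[0,1]$. It follows that $\mu_{L_j'}\to\mu$.

The chords that meet a smaller concentric disc have lengths bounded below, so their number is bounded. Passing to a subsequence, we see that on the smaller disc $\mu$ is a finite sum of length measures of chords. This holds near every point of $\Sigma$. So $\mu$ is carried, with constant integer multiplicities, by a locally finite family of complete geodesics. As $\Sigma$ is compact, $\mu$ is geodesic.

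(2) The length of $L$ at distance at least $w/2$ from $\Gamma$ is as small as we like. So the projection of $L$ misses the points at distance $w'$ from $\Gamma$, for some $w'\in(w/2,w)$. Thus $L=L'\sqcup L''$ with disjoint projections, where $L'$ projects into $W$ and $L''$ has very small length. Then $L''$ lies over a very small patch, and by Lemma~\ref{l:basis} it can be replaced by a scalar. For $\Gamma=\emptyset$ take $L''=L$.
\end{proof}

For each geodesic measure $\mu$ of mass $\ell$, choose $\Gamma_\mu$ containing its support. Choose $V_\mu$, $W_\mu$ and $\eta_\mu$ as in Proposition~\ref{p:local}, and put $G_\mu=G(W_\mu,\eta_\mu)$.

\begin{prop}\label{p:glue}
(1) For all small $\eta>0$, the module $\C_{\ell+\eta}$ is spanned by the images of $\C_\ell$ and of the $\C(V_\mu)_\ell$.

(2) Let $\Theta:\C_\ell\to Q$ be linear, with linear extensions $\Theta_\mu:G_\mu\to Q$. Suppose that, whenever $\mu'$ is sufficiently close to $\mu$, the maps $\Theta_\mu$ and $\Theta_{\mu'}$ agree on $\D(W',\eta')$, for some neighbourhood $W'$ of the support of $\mu'$ and some $\eta'>0$. Then, for all small $\eta$, the map $\Theta$ extends to $\C_{\ell+\eta}$. For every $\mu$, the extension agrees with $\Theta_\mu$ on the links of $\D(W_\mu,\eta_\mu)$ whose measures are close enough to $\mu$.
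\end{prop}
\begin{proof}
For every measure $\mu$ of mass $\ell$, let $N_\mu$ be an open neighbourhood in which Lemma~\ref{l:exp} applies. By compactness, finitely many $N_\mu$ cover all measures with mass in $[\ell,\ell+\eta)$, if $\eta$ is small. So (1) follows from (a) and Proposition~\ref{p:local}.

For (2), let $\mu_L\in N_\mu$. Define $\Psi_\mu(L)$ by applying $\Theta_\mu$, or $\Theta$ if $\mu$ is not geodesic, to an expansion of $L$. Two expansions differ by a local relation of size less than $2$, so $\Psi_\mu$ is well defined. It equals $\Theta$ on short links. It satisfies every local relation of size less than $1$ with at most four terms, because expanding these terms gives a local relation of size less than $5$.

After shrinking $N_\mu$, for every $\mu'\in N_\mu$ of mass $\ell$ the functions $\Psi_\mu$ and $\Psi_{\mu'}$ agree near $\mu'$. Indeed, if one of the two measures is not geodesic, both functions can be computed from an expansion into short links. Otherwise both can be computed from an expansion into $\D(W',\eta')$.

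Cover the measures of mass $\ell$ by finitely many open sets $N_i'$ with $\overline{N_i'}\subset N_{\mu_i}$. Consider the measures $\nu\in\bigcup N_i'$ near which $\Psi_{\mu_i}=\Psi_{\mu_j}$ for all $i,j$ with $\nu\in\overline{N_i'}\cap\overline{N_j'}$. They form an open set that contains all measures of mass $\ell$. It therefore contains all measures with mass in $[\ell,\ell+\eta)$, if $\eta$ is small. So $\Theta$ and the $\Psi_{\mu_i}$ fit together to a function on the links of length less than $\ell+\eta$. By (b), this function factors through $\C_{\ell+\eta}$.
\end{proof}

\section{Proofs for surfaces other than the Klein bottle}\label{s:proof}

We use the following form of continuous induction. Suppose we have modules $P_\lambda$, with compatible maps $P_\lambda\to\C_\ell$ for $\lambda<\ell$, and that only finitely many $P_\lambda$ in any bounded range are non-zero. Suppose further that
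\begin{equation}\label{e:step}
\C_\ell\oplus P_\ell\longrightarrow\C_{\ell+\eta}\quad\text{is bijective for each $\ell\geq0$ and all small $\eta>0$.}
\end{equation}
Then $\bigoplus_{\lambda<\ell}P_\lambda\to\C_\ell$ is bijective for all $\ell$. For this is true when $\ell=0$, it passes to increasing limits, and by (\ref{e:step}) it passes from $\ell$ to $\ell+\eta$. In the limit we get $\bigoplus_\lambda P_\lambda\cong\C(\Sigma\times I)$.

\begin{proof}[Proof of Theorem~\ref{t:int}]
(1) For the disc and the sphere the module is $\C(S^3)=E$. For the annulus and the M\"obius strip we have Proposition~\ref{p:tube}.

Let $\chi(\Sigma)<0$. The primitive classes correspond to the oriented primitive closed geodesics. Choose disjoint knots over all unoriented primitive closed geodesics. Let $V$ consist of thin tubes around those of length at most $\ell$, which are finite in number, and put $P_\ell=\C(V)_\ell$. Take $V_\mu=V$ for all $\mu$, and let $\Theta_\mu$ be the inverse of the isomorphism in Proposition~\ref{p:local}. By Proposition~\ref{p:glue}, the map in (\ref{e:step}) is surjective and has a left inverse. Now Proposition~\ref{p:tube} gives the theorem.

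Let $\Sigma$ be the torus. For each direction of closed geodesics, choose a separate layer of $\Sigma\times I$ and one tube in it. Define $P_\ell$ with these tubes. Let $V_\mu$ consist of tubes over the support of $\mu$, each in the layer of its direction. Translating parallel tubes side by side into the chosen tube gives a map $\C(V_\mu)_\ell\to P_\ell$. It does not depend on their order, since links in a solid torus can be exchanged by an isotopy. This defines $\Theta_\mu:G_\mu\to\C_\ell\oplus P_\ell$. If $\mu'$ is close to $\mu$, then each geodesic of $\mu'$ is parallel and close to one of $\mu$. So thin tubes for $\mu'$ can be moved into $V_\mu$, and the hypothesis of Proposition~\ref{p:glue}(2) follows from Proposition~\ref{p:local}. We conclude as before.

(2) By \cite[Lemma 13]{Lie}, the algebra $\C(P^2\times I)$ is generated by $O$ and the odd descending knot $K$. In $A_2$ we have $2T_1=z$ and $zT_1=-2$. In $P^2\times I$ the braids $1$ and $T_1$ close to $\pm K^2$ and $O$. Hence $zK^2=0$ and $2K^2=z\delta$. So the module in the theorem maps onto $\C(P^2\times I)$.

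That module is the sum of $\Z[z]\oplus\Z[z]K$ and a torsion module $N$ with $zN=\{0,z\delta\}$. By \cite[Theorem 9]{Lie}, the kernel lies in $N$. Modulo $z$ both sides are $\Z[\delta,K]/(2\delta,2K^2)$, by the proof of \cite[Proposition 4]{Lie}. So the kernel lies in $zN$, and it remains to show that $zO\neq0$.

Consider $(\Z/4)\kappa\oplus(\Z/2)o$, with $z\kappa=0$ and $zo=2\kappa$. For a link with two components, let $c$ be the number of crossings at which the first passes over the second. Its parity is an isotopy invariant. Put
$$
f(L)=\begin{cases}o&\text{if $L$ is an even knot,}\\
(-1)^c\kappa&\text{if $L$ consists of two odd components,}\\
2c\kappa&\text{if $L$ consists of two even components,}\\
0&\text{otherwise.}\end{cases}
$$
The projections of two odd components cross an odd number of times, and those of two even components an even number of times. So $f$ respects the rules for markings. Both sides of (\ref{e:skein}) have the value $2\kappa$ if $L_\parallel$ is an even knot, and the value $0$ otherwise. Thus $f$ is defined on $\C(P^2\times I)$, and $f(zO)=2\kappa\ne0$.
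\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:free} and~\ref{t:rat} for these surfaces]
For $P^2$, Theorem~\ref{t:free} is in \cite{Lie}. In the other cases, each non-trivial element of $\pi_1(\Sigma)$ is a positive power of a unique primitive element. If $\Sigma$ is non-orientable, this primitive element generates its centralizer. Modulo torsion, $\Eb$ has the basis $1$. The ring $E$ has the basis $1,\delta$ in the orientable case and $1$ otherwise. Combine this with Theorem~\ref{t:int}(1), Equation (\ref{e:split}) and the monomial basis of $B$. We obtain a basis of $\C^\#(\Sigma\times I)$, which consists of products of knots $K_n$ in the tubes and corresponds to the admissible monomials. Theorem~\ref{t:rat} follows from Theorem~\ref{t:int}(1) and Proposition~\ref{p:A}.
\end{proof}

\section{The Klein bottle}\label{s:klein}

Let $\KB$ be the quotient of $\R^2$ by $a(x,y)=(x+1,y)$ and $b(x,y)=(-x,y+1)$. The vertical closed geodesics are the cores $x=0$ and $x=1/2$ of two M\"obius strips $X_1,X_2$, and a family of two-sided curves between them. Their powers represent the odd classes and the classes $b^{2k}$, $k\neq0$. The remaining non-trivial classes form the set
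$$\W=\{a^mb^{2n}\mid m>0,\ n\in\Z\}.$$
These are exactly the even classes whose centralizer lies in $\ker\sigma$.

The vertical translations $\tau_t$, $t\in\R/2\Z$, are isometries of $\KB$. They permute the oriented geodesics of a primitive class in $\W$ transitively, with finite stabilizers. Such a geodesic lifts to a line along which $x$ increases. The orientation of $\R^2$ therefore gives it a local orientation and a preferred side, both invariant under $\tau_t$.

For each primitive $v\in\W$, fix an oriented geodesic $\gamma_v$ and a tube over it. Let $K_{v^j}$ be the knot $K_j$ in this tube, close to the core. A \emph{translate along $\gamma$} is a knot $\tau_tK_{v^j}$ with $\tau_t\gamma_v=\gamma$. Different translates along $\gamma$ may differ at the self-crossings of $\gamma$. We shall average over them, and this is why we need rational coefficients.

Let $V_\mu$ consist of tubes over the support of $\mu$, with the vertical ones on top.

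\begin{lemma}\label{l:stack}
Let $L_0$ be a closed braid in the vertical tubes of $V_\mu$. Let $K'_i$ be a translate of $K_{v_i^{j_i}}$ along a geodesic $\gamma_i$ in the support of $\mu$, and suppose that the total weight is $\ell$. Then in $G_\mu$, modulo $\C_\ell$, the product $L_0K'_1\cdots K'_r$ equals the element of $\C(V_\mu)_\ell$ formed by $L_0$ and the knots $K_{j_i}$ in the tubes over the $\gamma_i$.
\end{lemma}
\begin{proof}
Use the patch $U_0$ from the proof of Proposition~\ref{p:local}. Move the factors within their layers so that those along one geodesic lie side by side, and so that the crossings of each braid lie outside $U_0$. The two links now differ only at crossings over $U_0$. There the arcs run close to diameters, and two of them cross only if their diameters are different.

Splicing such a crossing gives, by Lemma~\ref{l:basis}, a combination of straight links with fewer crossings in that disc. A pairing that joins only opposite ends of strips has at least as many crossings as the original one. So each of these straight links has a chord that is shorter than a diameter by a definite amount. It is therefore short.
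\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rat} for $\KB$]
Tensor all modules with $\Q$, so that $\delta=0$. Let $B$ act on two copies of $A$ through the annulus between $X_1$ and $X_2$, and put
$$P=(A\otimes_BA)\otimes(A\otimes_BA)\otimes\Q[z][t_v\mid v\in\W],$$
graded by weight. The first two factors belong to the upward and the downward direction. A braid $L_0$ in vertical tubes, with its upward part above its downward part, has a class $[L_0]$ in these two factors. To find it, cut $\KB$ along a two-sided vertical geodesic that misses $L_0$. The class does not depend on the cut.

In the situation of Lemma~\ref{l:stack}, average $L_0K'_1\cdots K'_r$ over all orders of the $K_i'$ and over all choices of translates along the $\gamma_i$. Call the result a \emph{standard element}. Its \emph{value} is
$$[L_0]\otimes t_{v_1^{j_1}}\cdots t_{v_r^{j_r}}\in P_\ell .$$
We can translate each $K_i'$ in its own layer, and slide braids between $X_1$ and $X_2$ through vertical geodesics. These moves keep the length close to $\ell$. Hence there is a well-defined map $P_\ell\to\C_{\ell+\eta}$ that sends each value to its standard element.

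The module $\C(V_\mu)_\ell$ is the part of weight $\ell$ in the tensor product of the module of the vertical tubes with a polynomial ring, whose generators are the knots $K_j$ in the other tubes. So forming standard elements is a linear map $\C(V_\mu)_\ell\to G_\mu$. By Lemma~\ref{l:stack} it is congruent to the natural map modulo $\C_\ell$. By Proposition~\ref{p:local} there is thus a unique $\Theta_\mu:G_\mu\to\C_\ell\oplus P_\ell$ that is the identity on $\C_\ell$ and sends standard elements to their values.

Let $\mu'$ be close to $\mu$. Each geodesic of $\mu'$ is parallel and close to a geodesic of $\mu$. A standard element for $\mu'$ can therefore be moved, over $W_\mu$, to a combination of standard elements for $\mu$ with the same value. Together with $\C_\ell$, these elements span $G(W',\eta')$, for a thin neighbourhood $W'$ of the support of $\mu'$ and small $\eta'$. So Proposition~\ref{p:glue} applies and gives (\ref{e:step}). We obtain
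\begin{equation}\label{e:klein}
\Q\otimes\C(\KB\times I)\cong P .
\end{equation}

The homeomorphism $(x,y,h)\mapsto(1/2-x,y,1-h)$ of $\KB\times I$ exchanges $X_1\times I$ and $X_2\times I$. On the solid torus between them it is isotopic to the identity. So the two maps $B\to A$ have the same kernel. By Lemma~\ref{l:Zfree},
$$A\otimes_BA\cong A\otimes\Lambda(K_1,K_3,\dots).$$
Proposition~\ref{p:A} now turns (\ref{e:klein}) into the formula of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:free} for $\KB$]
Return to integer coefficients and order $\W$. Consider the links $L_0K_{v_1}\cdots K_{v_r}$ with $v_1\leq\dots\leq v_r$ in $\W$. Here $L_0$ is a product of four links $K_S$, one for each direction in each of $X_1$ and $X_2$. These links correspond to the admissible monomials.

We claim that those of weight less than $\ell$ span the image of $\C_\ell$ in $\C^\#(\KB\times I)$. Use continuous induction. By Proposition~\ref{p:glue}(1) and Lemma~\ref{l:stack}, the module $\C_{\ell+\eta}$ is spanned over $E$ by $\C_\ell$ and ordered products $L_0K_1'\cdots K_r'$ of weight $\ell$. Translate each $K_i'$ back to its standard position, and slide $L_0$ into the tubes around the two cores. Multiples of $\delta$ are torsion, so (\ref{e:split}) gives the claim.

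By (\ref{e:klein}) and its proof, this image has rank $\sum_{\lambda<\ell}\operatorname{rank}P_\lambda$. That is also the number of our links of weight less than $\ell$. So they are linearly independent.
\end{proof}

\section*{Appendix}

We take the Homfly and Kauffman skein modules over $\Z[x^{\pm1},y^{\pm1}]$. They contain the empty link, and an unknot is identified with its usual scalar value.

\begin{theorem}\label{t:HK}
Let $M$ be an oriented $3$-manifold that is an $I$-bundle over a compact connected surface $\Sigma$ with $\chi(\Sigma)<0$, or let $M=T^2\times I$. Then the Homfly skein module of $M$ is free, with a basis indexed by the finite multisets of non-trivial conjugacy classes of $\pi_1(\Sigma)$. The Kauffman skein module is free, with a basis indexed by the finite multisets of such classes up to inversion. The basis elements are products of knots $K_n$ in tubes over the primitive closed geodesics.
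\end{theorem}

For product bundles the Homfly case is due to Przytycki \cite{Prz}. The Kauffman case is due to Lieberum \cite{Lie} for products over surfaces with boundary; for the torus compare \cite{MPS}. We have not found the other cases in the literature, in particular the Kauffman skein module for closed surfaces of genus at least $2$.

\begin{proof}
Drop the markings and replace both $E$ and $\Eb$ by $\Z[x^{\pm1},y^{\pm1}]$. Lemma~\ref{l:basis} holds by \cite{Tu2} and \cite{MoT} in the Homfly case. In the Kauffman case it holds, with unoriented pairings, by \cite{MoW}. There a crossing change costs two spliced links, both with fewer crossings, and a change of framing costs a power of $x$.

All tubes are solid tori. By \cite{Tu1}, the ordered products of the $K_n$ form a basis of the skein module of a solid torus, with $n\neq0$ in the Homfly case and $n>0$ in the Kauffman case. Let $\C(V)_\lambda$ be spanned by the products of weight $\lambda$. To prove (\ref{e:filt}), first contract a link towards the core. Its length is then arbitrarily close to the length of its projection to the core. So we may apply Lemma~\ref{l:desc} in any product structure on the tube, even if the bundle is twisted.

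The rest of Section~\ref{s:length} uses the product structure of $M$ only over discs, and no defining relation has more than four terms. Hence Propositions~\ref{p:local} and~\ref{p:glue} hold unchanged, and so does the proof of Theorem~\ref{t:int}(1).
\end{proof}

\end{document}
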